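\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}
{\LARGE A Short Proof of Asymptotic Normality for\\[.2em] Joint Quantile and Expected Shortfall Regression}

\vspace{1em}
\textit{Claude. Autonomous unpublished manuscript}
\end{center}

\noindent\rule{\linewidth}{.4pt}
\textbf{Abstract}\\[.5\baselineskip]
We give a short, self-contained proof that the M- and Z-estimators of Dimitriadis and Bayer for joint quantile and Expected Shortfall regression are consistent and asymptotically normal. A single elementary inequality yields a quadratic expansion of the sample loss on every shrinking neighborhood of the true parameter. Each limit theorem then follows by comparing the loss at two points. The argument needs no chaining, no entropy bound and no preliminary rate of convergence, and its only probabilistic limit theorems are the law of large numbers and the central limit theorem. It covers all admissible specification functions, under moment conditions implied by those used in the original proofs.\\[.5\baselineskip]
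\textit{Keywords:} Expected Shortfall, Quantile Regression, M-estimation, Z-estimation, Weak Convexity\\[-.5\baselineskip]
\noindent\rule{\linewidth}{.4pt}

\section{Introduction}

The Expected Shortfall (ES) of a random variable is its mean below a given quantile. \citet{FZ} construct loss functions whose expectation is minimized by the pair of quantile and ES. \citet{DB}, henceforth DB, turn these losses into a linear regression method. Their main result is that the M-estimator, which minimizes the sample loss, and the Z-estimator, which approximately solves the first-order conditions, are consistent and have the same normal limit.

The loss is neither smooth nor convex. Hence Taylor's theorem does not apply directly, and neither do the convexity arguments of \citet{HP}. DB treat the two estimators by separate methods. For the Z-estimator, they verify the conditions of \citet{Huber}, which takes first and second moment bounds for the oscillation of the discontinuous estimating function. For the M-estimator, they apply Theorem 5.23 of \citet{vdV}, whose proof combines a bracketing maximal inequality, an equicontinuity lemma and a peeling argument for the rate. Among related results, \citet{PZC} treat dynamic models for one particular loss by extending the theory of dynamic quantile models, and \citet{ZH} use the argmax theorem in the case without covariates. \citet{Barendse} and \citet{HTZ} avoid the non-convexity by studying different, two-step estimators.

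In this paper, we replace both methods by one argument. After its linear term is subtracted, the loss has a Lipschitz constant that is small in mean square near the true parameter. A contraction inequality with a quadratic penalty (Lemma \ref{lem:key}) converts this fact into a quadratic expansion of the sample loss. The expansion shows that, unless an estimator is close to the minimizer of the quadratic, a step towards that minimizer lowers the loss. A full step proves the theorem for the M-estimator. A short step proves it for the Z-estimator, because all jumps of the gradient point upwards. Thus, no stochastic expansion of the discontinuous estimating function is needed.

The individual devices are known. The replacement step in Lemma \ref{lem:key} is that of \citet{Maurer}, who extends a method of \citet{MZ}. Using a quadratic penalty in place of localization is the offset idea of \citet{LRS}. The form of the remainder in our expansion, and its use for M-estimators, go back to \citet{Pollard}. \citet{DD} use weak convexity to pass from function values to subgradients in sample average problems. Our contribution is to combine these devices into a complete proof, which to our knowledge is new. All of them are proved below in the form we need.

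Section \ref{sec:meth} states the model and the theorems, and Section \ref{sec:concl} concludes. Appendix \ref{app:mom} derives our moment conditions from those of DB. The whole proof is in Appendices \ref{app:proofs} and \ref{app:tech}. Appendix \ref{app:ex}, which the proof does not use, shows that a global integrability requirement left implicit by DB cannot be omitted.

\section{Methodology}\label{sec:meth}

\subsection{The Joint Regression Framework}

Let $Y\in\R$ and $X\in\R^k$ be defined on a complete probability space, and fix $\alpha\in(0,1)$. We write $F$ and $f$ for the conditional distribution function and density of $Y$ given $X$. A prime denotes the transpose, $G^{(j)}$ the $j$-th derivative of $G$, and $|\cdot|$ the Euclidean norm. For $\theta=(\theta^q,\theta^e)\in\R^{2k}$, we abbreviate $q=X'\theta^q$ and $e=X'\theta^e$. A subscript $0$ means evaluation at $\theta_0$.

\begin{assumption}[The joint regression model]\label{ass:model}
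The set $\Theta\subset\R^{2k}$ is compact and contains a point $\theta_0$ such that $q_0$ is the $\alpha$-quantile and $e_0$ is the $\alpha$-ES of $Y$ given $X$.
\end{assumption}

Given specification functions $G_1$ and $\mathcal G_2$ with $G_2=\mathcal G_2^{(1)}$, put
\[
I(q)=\mathbf 1_{\{Y\le q\}},\qquad S(q)=q-\frac{(q-Y)_+}{\alpha},\qquad w(q,e)=G_1^{(1)}(q)+\frac{G_2(e)}{\alpha},\qquad v(e)=G_2^{(1)}(e).
\]
In this notation, the loss and the estimating function of DB are
\begin{align}
\rho(\theta)&=\big(I(q)-\alpha\big)G_1(q)-I(q)G_1(Y)+G_2(e)\big(e-S(q)\big)-\mathcal G_2(e)+a(Y),\\
\psi(\theta)&=\begin{pmatrix}\psi^q(\theta)\\ \psi^e(\theta)\end{pmatrix}
=\begin{pmatrix}X\,w(q,e)\big(I(q)-\alpha\big)\\ X\,v(e)\big(e-S(q)\big)\end{pmatrix}.
\end{align}
A subscript $i$, as in $\rho_i(\theta)$, means evaluation at the observation $Z_i=(Y_i,X_i)$.

\subsection{Asymptotic Properties}

\begin{assumption}[Regularity Conditions]\label{ass:reg}
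\leavevmode
\begin{enumerate}[label=($\mathcal A$-\arabic*),leftmargin=45pt]
\item The $Z_i$ are iid copies of $Z=(Y,X)$. Given $X$, the variable $Y$ has a finite second moment and a density $f$ that is positive and continuous near $q_0$.
\item\label{A2} $\E[XX']$ is finite and positive definite.
\item $G_1$ is nondecreasing and of class $C^2$, $\mathcal G_2$ is of class $C^3$, and $G_2,G_2^{(1)}>0$. In particular, $w,v>0$.
\item\label{A4} (For asymptotic normality only.) $\Theta$ contains a closed ball $U$ centered at $\theta_0$, and there is a constant $B$ with $|F(q)-\alpha|\le B|X||\theta-\theta_0|$ for all $\theta\in U$.
\end{enumerate}
\end{assumption}

Condition \ref{A4} expresses that $\theta_0$ is an interior point and that the density is bounded near the quantile. Indeed, if $f\le B_0$ on $[q_0-\varepsilon,q_0+\varepsilon]$, it holds with $B=\max(B_0,1/\varepsilon)$. If $f(q)\le B_0$ for $\theta\in U$, it holds with $B=B_0$.

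\begin{remark}[Finite Moment Conditions]\label{rem:mom}
We use four moment conditions, \ref{F1}--\ref{F4}. Appendix \ref{app:mom} states them and derives them from the conditions ($\mathcal M$-1)--($\mathcal M$-4) of DB. We read the hypotheses of DB as their proofs use them. First, $\theta_0$ is interior, the bound on the density is uniform in $X$, and the matrix $C$ below is finite. Second, each normality theorem includes the conditions of the consistency theorem that its proof invokes. Third, the suprema in ($\mathcal M$-1) extend over $\Theta$, as the application of Huber's consistency theorem requires. The last two points are necessary: with local moment conditions alone, the conclusions are false (Appendix \ref{app:ex}).
\end{remark}

Assumptions \ref{ass:model} and \ref{ass:reg} are in force throughout. The next four theorems are those of DB and carry the same numbers as in their arXiv version.

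\begin{theorem}\label{thm:cZ}
Suppose that \ref{F1} holds. If $\hat\theta_n\in\Theta$ and $\frac1n\sum_{i=1}^n\psi_i(\hat\theta_n)\to0$ almost surely, then $\hat\theta_n\to\theta_0$ almost surely. The same implication holds for convergence in probability.
\end{theorem}

\begin{theorem}\label{thm:cM}
Suppose that \ref{F2} holds. If $\hat\theta_n\in\Theta$ and $\frac1n\sum_{i=1}^n\rho_i(\hat\theta_n)\le\frac1n\sum_{i=1}^n\rho_i(\theta_0)+o_P(1)$, then $\hat\theta_n\to\theta_0$ in probability.
\end{theorem}

\begin{theorem}\label{thm:nZ}
Suppose that \ref{F1}, \ref{F3} and \ref{F4} hold. If $\hat\theta_n\in\Theta$ and $n^{-1/2}\sum_{i=1}^n\psi_i(\hat\theta_n)=o_P(1)$, then
\begin{equation}\label{eq:main}
\sqrt n\,(\hat\theta_n-\theta_0)=-\Lambda^{-1}\frac1{\sqrt n}\sum_{i=1}^n\psi_i(\theta_0)+o_P(1)\ \stackrel{d}{\longrightarrow}\ \mathcal N\big(0,\Lambda^{-1}C\Lambda^{-1}\big).
\end{equation}
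Here $\Lambda$ is block diagonal with blocks $\Lambda_{11}=\E[XX'w_0f(q_0)]$ and $\Lambda_{22}=\E[XX'v_0]$, and $C$ has the blocks
\begin{align*}
C_{11}&=\alpha(1-\alpha)\,\E\big[XX'w_0^2\big],\\
C_{12}=C_{21}&=(1-\alpha)\,\E\big[XX'w_0v_0(q_0-e_0)\big],\\
C_{22}&=\E\Big[XX'v_0^2\Big(\frac1\alpha\Var(Y-q_0\mid Y\le q_0,X)+\frac{1-\alpha}\alpha(q_0-e_0)^2\Big)\Big].
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:nM}
Suppose that \ref{F2} and \ref{F3} hold. If $\hat\theta_n\in\Theta$ and $\frac1n\sum_{i=1}^n\rho_i(\hat\theta_n)\le\inf_{\theta\in\Theta}\frac1n\sum_{i=1}^n\rho_i(\theta)+o_P(n^{-1})$, then \eqref{eq:main} holds.
\end{theorem}

\begin{remark}[Consistent Sequences]
In Theorems \ref{thm:nZ} and \ref{thm:nM}, the global conditions \ref{F1} and \ref{F2} serve only to give consistency. They can be dropped for any sequence that is already known to be consistent.
\end{remark}

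\section{Conclusion}\label{sec:concl}

Both limit theorems for joint quantile and ES regression follow from one quadratic expansion of the sample loss. This expansion uses only a square-integrable gradient that is almost surely continuous at $\theta_0$ and whose mean is differentiable there. The Z-estimator requires one further deterministic fact, the weak convexity of the loss. The same proof therefore applies to other losses with these properties.

\appendix

\section{Finite Moment Conditions}\label{app:mom}

We write $\lesssim$ for an inequality up to a constant that depends only on $\alpha$ and $\Theta$. Let $N=(q_0-Y)_+$. By the model, $F(q_0)=\alpha$ and $\E[Y\mid Y\le q_0,X]=e_0$. Hence, for $\theta\in\Theta$,
\begin{equation}\label{eq:N}
\E[N\mid X]=\alpha(q_0-e_0)\lesssim|X|\qquad\text{and}\qquad|e-S(q)|\lesssim|X|+N.
\end{equation}
Let $\bar w$ and $\bar v$ be the suprema of $w$ and $v$ over $\theta\in U$. Our conditions are the following.
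\begin{enumerate}[label=($\mathcal F$-\arabic*),leftmargin=45pt]
\item\label{F1} $\E\sup_\Theta|\psi|<\infty$.
\item\label{F2} $\E\sup_\Theta|\rho|<\infty$.
\item\label{F3} $\E m^2<\infty$, where $m=|X|\bar w+|X|(|X|+N)\bar v$.
\item\label{F4} $\E K<\infty$, where $K=|X|^2\sup_U\big(|G_1^{(2)}(q)|+v(e)+(|X|+N)|G_2^{(2)}(e)|\big)$.
\end{enumerate}
By \eqref{eq:N}, $\sup_U|\psi|\lesssim m$.

The rest of this appendix only compares hypotheses. Suprema of the specification functions and their derivatives are bounded on $\{|X|\le1\}$, so a power of $|X|$ that multiplies them can be lowered without losing integrability. As in the proofs of DB, derivatives inside suprema are taken in absolute value.

\begin{itemize}[leftmargin=*]
\item ($\mathcal M$-1) includes the integrability of $|X|^2\sup_\Theta(w+|G_1^{(2)}|)$ and $|X|^3\sup_\Theta(v+|G_2^{(2)}|)$. Conditioning on $X$ and using \eqref{eq:N} gives \ref{F1} and \ref{F4}.
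\item ($\mathcal M$-2) includes the integrability of $G_1(Y)$, $a(Y)$ and $\sup_\Theta(|G_1(q)|+|X|G_2(e)+|\mathcal G_2(e)|)$. In the same way, this gives \ref{F2}.
\item ($\mathcal M$-3) includes the integrability of $|X|^3\bar w^2$, $|X|^5\bar v^2$ and $|X|^3(|X|^2+Y^2)\bar v\bar s$, where $\bar s=\sup_U|G_2^{(2)}(e)|$. For \ref{F3}, it remains to consider $|X|^2N^2\bar v^2$. The mean value theorem gives $\bar v^2\lesssim v_0^2+|X|\bar v\bar s$. The contribution of the second summand is integrable because $N\lesssim|X|+|Y|$. That of the first is integrable because $|X|Nv_0\lesssim|\psi^e(\theta_0)|+|X|^2v_0$ and $\E|\psi^e(\theta_0)|^2=\operatorname{tr}C_{22}<\infty$.
\item ($\mathcal M$-4) includes the integrability of $|X|^2\bar w^2$ and $|X|^2(|X|^2+Y^2)\bar v^2$, which gives \ref{F3}.
\end{itemize}

\section{Proofs}\label{app:proofs}

The suprema in this paper are those of jointly measurable functions over Borel sets of parameters, so they are measurable by completeness. We start with two identities.

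For every realization of $Z$ and all $\theta,h\in\R^{2k}$,
\begin{equation}\label{eq:path}
\rho(\theta+h)-\rho(\theta)=\int_0^1h'\psi(\theta+th)\dd t.
\end{equation}
Indeed, along the segment, either $q$ is constant or $q=Y$ at most once. So $t\mapsto\rho(\theta+th)$ is continuous and piecewise $C^1$, and its derivative is the integrand.

Next, $\E[S(q_0)\mid X]=e_0$ by \eqref{eq:N}, and $S$ has slope $-(I-\alpha)/\alpha$. Therefore,
\begin{equation}\label{eq:cond}
\E[\psi(\theta)\mid X]=\begin{pmatrix}X\,w(q,e)\big(F(q)-\alpha\big)\\ X\,v(e)\big(e-e_0+D(q)\big)\end{pmatrix},\qquad D(q)=\frac1\alpha\int_{q_0}^q\big(F(t)-\alpha\big)\dd t.
\end{equation}
We write $\lambda(\theta)=\E\psi(\theta)$, with components $\lambda^q$ and $\lambda^e$. Note that $F(q)-\alpha$ has the same strict sign as $q-q_0$, and that $\Prob(X'z\ne0)>0$ for every $z\neq0$ by \ref{A2}.

\begin{proof}[Proof of Theorem \ref{thm:cZ}]
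Suppose that $\lambda(\theta)=0$. By \eqref{eq:cond},
\[
0=(\theta^q-\theta_0^q)'\lambda^q(\theta)=\E\big[w(q,e)(q-q_0)(F(q)-\alpha)\big],
\]
so $\theta^q=\theta_0^q$. Then $D(q)=0$ and $0=(\theta^e-\theta_0^e)'\lambda^e(\theta)=\E[v(e)(e-e_0)^2]$, so $\theta=\theta_0$.

The function $\psi$ is continuous at a given $\theta$ outside the null event $\{Y=q\}$. By Lemma \ref{lem:ulln}, $\lambda$ is continuous and $\lambda(\hat\theta_n)\to0$ in the assumed mode of convergence. By compactness, $|\lambda|$ is bounded away from zero outside every neighborhood of $\theta_0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cM}]
Moving first from $e_0$ to $e$ and then from $q_0$ to $q$, we obtain
\[
\E[\rho(\theta)-\rho(\theta_0)\mid X]=\int_{e_0}^ev(s)(s-e_0)\dd s+\int_{q_0}^qw(t,e)\big(F(t)-\alpha\big)\dd t.
\]
Both integrals are nonnegative, and both vanish only if $(q,e)=(q_0,e_0)$. Thus $M(\theta)=\E[\rho(\theta)-\rho(\theta_0)]$ is positive for $\theta\ne\theta_0$. By Lemma \ref{lem:ulln}, $M$ is continuous and $M(\hat\theta_n)\le o_P(1)$. Compactness again gives the claim.
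\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nZ} and \ref{thm:nM}]
In both cases, $\hat\theta_n\to\theta_0$ in probability by the preceding theorems. Put
\[
W_n=\frac1{\sqrt n}\sum_{i=1}^n\psi_i(\theta_0),\qquad Q_n(u)=\sum_{i=1}^n\big[\rho_i(\theta_0+u/\sqrt n)-\rho_i(\theta_0)\big].
\]
By the central limit theorem, $W_n\to\mathcal N(0,C)$ in distribution, where $C=\E[\psi(\theta_0)\psi(\theta_0)']$. To compute $C$, note that $e_0-S(q_0)=(N-\E[N\mid X])/\alpha$. Given $X$, the indicator $I(q_0)$ is Bernoulli with mean $\alpha$, and $N=NI(q_0)$. Hence
\begin{align*}
\Cov(I(q_0),N\mid X)&=\alpha(1-\alpha)(q_0-e_0),\\
\Var(N\mid X)&=\alpha\Var(N\mid Y\le q_0,X)+\alpha(1-\alpha)(q_0-e_0)^2,
\end{align*}
which gives the stated blocks.

By Lemma \ref{lem:mean}, the smallest eigenvalue $\gamma$ of $\Lambda$ is positive. Define
\[
\hat u_n=\sqrt n\,(\hat\theta_n-\theta_0),\qquad u_n^*=-\Lambda^{-1}W_n=O_P(1),\qquad d_n=\hat u_n-u_n^*.
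\]
We have to show that $d_n=o_P(1)$. Fix $t\in(0,1]$. The parameter values that correspond to $\hat u_n$ and $\hat u_n-td_n$ converge to $\theta_0$ in probability, so both lie in $U$ with probability tending to one. Up to a term that does not depend on $u$, the quadratic $u'W_n+\frac12u'\Lambda u$ equals $\frac12(u-u_n^*)'\Lambda(u-u_n^*)$. Proposition \ref{prop:quad}, applied at the two points, therefore gives
\begin{equation}\label{eq:descent}
\begin{aligned}
Q_n(\hat u_n-td_n)-Q_n(\hat u_n)&=-\big(t-\tfrac12t^2\big)d_n'\Lambda d_n+o_P(1+|d_n|^2)\\
&\le-\tfrac12t\gamma|d_n|^2+o_P(1+|d_n|^2).
\end{aligned}
\end{equation}

\emph{The Z-estimator.} By Lemma \ref{lem:wc}, with probability tending to one, the left side of \eqref{eq:descent} is at least
\[
-t\,d_n'\,\frac1{\sqrt n}\sum_{i=1}^n\psi_i(\hat\theta_n)-\kappa t^2|d_n|^2\,\frac1n\sum_{i=1}^nK_i=-\kappa t^2\,\E[K]\,|d_n|^2+o_P(1+|d_n|^2).
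\]
Choose $t$ so small that $\kappa t\,\E[K]<\gamma/2$.

\emph{The M-estimator.} Choose $t=1$. By near-minimality, the left side of \eqref{eq:descent} is at least $-o_P(1)$.

In both cases, \eqref{eq:descent} yields $|d_n|^2=o_P(1+|d_n|^2)$, that is, $d_n=o_P(1)$.
\end{proof}

\section{Technical Results}\label{app:tech}

The first lemma is the classical uniform law of large numbers \citep[cf.][Lemma 2.4]{NM}.

\begin{lemma}\label{lem:ulln}
Let $g(Z,\theta)$ be jointly measurable with $\E\sup_\Theta|g|<\infty$, and suppose that, for each $\theta\in\Theta$, it is almost surely continuous at $\theta$. Then $\E g$ is continuous on $\Theta$, and $\sup_\Theta|\frac1n\sum_ig_i-\E g|\to0$ almost surely.
\end{lemma}

\begin{proof}
By dominated convergence, the oscillation $\sup_{\tau\in\Theta,\,|\tau-\theta|<\delta}|g(Z,\tau)-g(Z,\theta)|$ tends to zero in mean as $\delta\to0$. This proves continuity. Cover $\Theta$ by finitely many balls with mean oscillation below $\varepsilon$. The strong law, applied to the values at the centers and to the oscillations, bounds the upper limit of the supremum by $2\varepsilon$.
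\end{proof}

\begin{lemma}\label{lem:mean}
Under \ref{F3}, $\Lambda$ is finite and positive definite, and $\lambda(\theta_0+h)=\Lambda h+o(|h|)$.
\end{lemma}

\begin{proof}
We have $F(q_0)=\alpha$ and $D(q_0)=D^{(1)}(q_0)=0$. So, for fixed $X$, the function \eqref{eq:cond} vanishes at $\theta_0$ and is differentiable there, with derivative $\operatorname{diag}(XX'w_0f(q_0),XX'v_0)$. By \ref{A4} and $|D(q)|\le|q-q_0|/\alpha$, for $\theta_0+h\in U$,
\[
\big|\E[\psi(\theta_0+h)\mid X]\big|\lesssim|h|\,|X|^2(B\bar w+\bar v)\le|h|\,(B|X|+1)\,m.
\]
The factor $(B|X|+1)m$ is integrable by the Cauchy--Schwarz inequality, so dominated convergence gives the expansion. Positive definiteness follows from \ref{A2}, since $w_0f(q_0)>0$ and $v_0>0$.
\end{proof}

\begin{lemma}[Weak convexity]\label{lem:wc}
There is a constant $\kappa$ such that, whenever $\theta,\theta+h\in U$,
\[
\rho(\theta+h)-\rho(\theta)\ge h'\psi(\theta)-\kappa K|h|^2.
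\]
\end{lemma}

\begin{proof}
Let $t\in[0,1]$, and let a tilde denote evaluation at $\theta+th$. Then
\[
h'(\tilde\psi-\psi)=(X'h^q)\,\tilde w\,\big(I(\tilde q)-I(q)\big)+(X'h^q)(\tilde w-w)\big(I(q)-\alpha\big)+(X'h^e)\big[\tilde v\,(\tilde e-S(\tilde q))-v\,(e-S(q))\big].
\]
The first term is nonnegative, because $I$ is nondecreasing and $\tilde q-q=tX'h^q$. The other two are $\lesssim K|h|^2$ in absolute value. This follows from the mean value theorem for $w$ and $v$, from \eqref{eq:N}, and from the fact that $S$ is $1/\alpha$-Lipschitz. Now integrate over $t$ and use \eqref{eq:path}.
\end{proof}

\begin{lemma}[Contraction with a quadratic penalty]\label{lem:key}
Let $H\subset\R^p$ be a closed ball centered at $0$. Let $g(Z,\cdot)$ vanish at $0$ and be $L(Z)$-Lipschitz on $H$, where $\E L^2<\infty$. Then, for all $c>0$ and all $n$,
\[
\E\sup_{h\in H}\Big\{\sum_{i=1}^n\big[g(Z_i,h)-\E g(Z,h)\big]-cn|h|^2\Big\}\le\frac{2p\,\E L^2}{c}.
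\]
\end{lemma}

\begin{proof}
Take an independent copy $(\tilde Z_i)$ of the sample. The random function $\Delta_i(h)=g(Z_i,h)-g(\tilde Z_i,h)$ has the same law as $-\Delta_i$, and it is Lipschitz with constant $\ell_i=L(Z_i)+L(\tilde Z_i)$. By Jensen's inequality, the left side of the claim is at most $\E\sup_h\{\sum_i\Delta_i(h)-cn|h|^2\}$.

Let the $\eta_i$ be iid $\mathcal N(0,\frac\pi2I_p)$ and independent of both samples, so that $\E|\eta_i'x|=|x|$ for $x\in\R^p$. Let $A$ be a random continuous function on $H$ with $\E\sup|A|<\infty$, independent of $(Z_i,\tilde Z_i,\eta_i)$. With all suprema taken over $H$,
\begin{align*}
2\,\E\sup_h\{A(h)+\Delta_i(h)\}&=\E\sup_{h,b}\{A(h)+A(b)+\Delta_i(h)-\Delta_i(b)\}\\
&\le\E\sup_{h,b}\{A(h)+A(b)+\ell_i|h-b|\}\\
&\le\E\sup_{h,b}\{A(h)+A(b)+\ell_i|\eta_i'(h-b)|\}\\
&=2\,\E\sup_h\{A(h)+\ell_i\eta_i'h\}.
\end{align*}
The first line uses the symmetry of $\Delta_i$, and the third is Jensen's inequality in $\eta_i$. In the last step, the absolute value can be dropped because $h$ and $b$ may be exchanged, and then we use the symmetry of $\eta_i$.

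We apply this bound for $i=1,\dots,n$ in turn, with $A$ the sum of all other terms, the penalty included. This replaces each $\Delta_i(h)$ by $\ell_i\eta_i'h$ and leaves at most
\[
\E\sup_{h\in\R^p}\Big\{h'\sum_{i=1}^n\ell_i\eta_i-cn|h|^2\Big\}=\frac{\E\big|\sum_i\ell_i\eta_i\big|^2}{4cn}=\frac{\pi p\,\E\ell_1^2}{8c}\le\frac{2p\,\E L^2}c.\qedhere
\]
\end{proof}

\begin{proposition}[Quadratic expansion]\label{prop:quad}
Under \ref{F3}, every random sequence $u_n=o_P(\sqrt n)$ satisfies
\[
Q_n(u_n)=u_n'W_n+\tfrac12u_n'\Lambda u_n+o_P(1+|u_n|^2).
\]
\end{proposition}

\begin{proof}
Let $r(h)=\rho(\theta_0+h)-\rho(\theta_0)-h'\psi(\theta_0)$. By \eqref{eq:path}, $r$ is Lipschitz on $\{|h|\le\delta\}$ with constant
\[
L_\delta=\sup_{|h|\le\delta}|\psi(\theta_0+h)-\psi(\theta_0)|.
\]
For small $\delta$ we have $L_\delta\lesssim m$, and $L_\delta\to0$ as $\delta\to0$ whenever $Y\ne q_0$. Hence $\E L_\delta^2\to0$. Moreover, by \eqref{eq:path} and Lemma \ref{lem:mean},
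\[
\E r(h)=\int_0^1h'\lambda(\theta_0+th)\dd t=\tfrac12h'\Lambda h+o(|h|^2).
\]
Given $\varepsilon>0$, choose $\delta$ such that $\E L_\delta^2\le\varepsilon^2$ and $|\E r(h)-\frac12h'\Lambda h|\le\varepsilon|h|^2$ for $|h|\le\delta$. Apply Lemma \ref{lem:key} to $r$ and to $-r$, with $c=\varepsilon$ and $p=2k$. Both suprema are nonnegative, as $h=0$ shows, and their sum $R_n$ satisfies $\E R_n\le8k\varepsilon$. Substituting $h=u/\sqrt n$, we get
\[
\big|Q_n(u)-u'W_n-\tfrac12u'\Lambda u\big|\le2\varepsilon|u|^2+R_n\qquad\text{for all }|u|\le\delta\sqrt n.
\]
Finally, $\Prob(R_n>\sqrt\varepsilon)\le8k\sqrt\varepsilon$ and $\Prob(|u_n|>\delta\sqrt n)\to0$. Since $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

\section{Local Moment Conditions Do Not Suffice}\label{app:ex}

The following example justifies the reading in Remark \ref{rem:mom}. Let $k=1$, $\alpha=1/2$ and $\Theta=[-5,5]^2$. Let $\Prob(X=2^j)=7\cdot8^{-j}$ for $j\ge1$, and let $Y=X\xi$, where $\xi$ is independent of $X$ and uniform on $[-4,-1]\cup[2,3]$. Then $\theta_0=(-2,-3)$. Take $\mathcal G_2=\exp$ and $a=0$. Let $G_1$ be smooth, bounded and nondecreasing, with $G_1^{(1)}=0$ on $(-\infty,0]$ and, for all $j\geq1$,
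\[
G_1^{(1)}(2^j)=0,\qquad G_1^{(1)}(3\cdot2^{j-1})=\exp(2^j).
\]
Such a derivative is obtained from narrow bumps with summable areas. On a small ball $U$ around $\theta_0$, we have $q\le0$ and $e\le-2X$. Hence $\rho$ and $\psi$ are bounded on $U$, and Assumption \ref{ass:reg}, ($\mathcal M$-3), ($\mathcal M$-4) and the local version of ($\mathcal M$-1) all hold.

For $n=8^{j-1}$, let $E_n$ be the event that exactly one observation has $X_i\ge2^j$ and that this observation has $\xi_i\ge2$. Then $\Prob(E_n)\to\exp(-1)/4$.

\emph{The M-estimator.} At $\theta=(1,1)$, we have $\rho=\exp(X)(2X(1-\xi)_+-1)+O(1)$. On $E_n$, the sum of the losses at this point is at most $-\exp(2^j)+O(n2^j\exp(2^{j-1}))$. For large $j$, no minimizer therefore lies in $U$, and the M-estimator is inconsistent.

\emph{The Z-estimator.} On the rectangle $T=[1,3/2]\times[-5,-4]$, we have $I(q)=\mathbf 1_{\{\xi\le-1\}}$, so $\psi$ is continuous there. The mean
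\[
\E\psi^e=\E[X^2\exp(X\theta^e)]\,\big(\theta^e+\theta^q/2+15/4\big)
\]
is negative on the lower edge of $T$ and positive on the upper edge. On the left edge, $\E\psi^q=\frac12\E[X\exp(X\theta^e)]>0$. These components are bounded on the respective edges. By Lemma \ref{lem:ulln}, the sample means have the same signs with probability tending to one. On the right edge and on $E_n$,
\[
\sum_i\psi_i^q\le-2^{j-1}\exp(2^j)+O\big(n2^j\exp(2^{j-1})\big)<0
\]
for large $j$. By the Poincar\'e--Miranda theorem, a continuous map from a rectangle to $\R^2$ has a zero if its first component takes opposite signs on the left and right edges and its second does so on the lower and upper edges. So $\sum_i\psi_i$ has a zero in $T$ with probability at least $\Prob(E_n)-o(1)$.

Let $\hat\theta_n$ be such a zero whenever one exists; this makes the sequence inconsistent. In the remaining cases, the choice $\hat\theta_n=\theta_0$ gives $\frac1n\sum_i\psi_i(\hat\theta_n)\to0$ almost surely. Alternatively, choose a minimizer of the sample loss over $U$. It is interior with probability tending to one, by Theorem \ref{thm:cM} with $\Theta=U$. At an interior minimizer, $|\sum_i\psi_i|$ is bounded by the jump of a single observation, since the $\xi_i$ are distinct. This choice gives $n^{-1/2}\sum_i\psi_i(\hat\theta_n)=o_P(1)$.

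\begin{thebibliography}{99}

\bibitem[Barendse(2017)]{Barendse}
Barendse, S. (2017). Interquantile expectation regression. SSRN 2937665.

\bibitem[Davis and Drusvyatskiy(2018)]{DD}
Davis, D. and Drusvyatskiy, D. (2018). Graphical convergence of subgradients in nonconvex optimization and learning. arXiv:1810.07590.

\bibitem[Dimitriadis and Bayer(2017)]{DB}
Dimitriadis, T. and Bayer, S. (2017). A joint quantile and expected shortfall regression framework. arXiv:1704.02213, version of 7 August 2017. Published in \emph{Electronic Journal of Statistics}, 13(1):1823--1871, 2019.

\bibitem[Fissler and Ziegel(2016)]{FZ}
Fissler, T. and Ziegel, J.~F. (2016). Higher order elicitability and Osband's principle. \emph{Annals of Statistics}, 44(4):1680--1707.

\bibitem[He et~al.(2022)]{HTZ}
He, X., Tan, K.~M., and Zhou, W.-X. (2022). Robust estimation and inference for expected shortfall regression with many regressors. arXiv:2212.05565.

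\bibitem[Hjort and Pollard(1993)]{HP}
Hjort, N.~L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. Preprint, arXiv:1107.3806.

\bibitem[Huber(1967)]{Huber}
Huber, P. (1967). The behavior of maximum likelihood estimates under nonstandard conditions. In \emph{Proceedings of the Fifth Berkeley Symposium on Mathematical Statistics and Probability}, pages 221--233.

\bibitem[Liang et~al.(2015)]{LRS}
Liang, T., Rakhlin, A., and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. In \emph{Proceedings of the 28th Conference on Learning Theory}, PMLR 40:1260--1285.

\bibitem[Maurer(2016)]{Maurer}
Maurer, A. (2016). A vector-contraction inequality for Rademacher complexities. arXiv:1605.00251.

\bibitem[Meir and Zhang(2003)]{MZ}
Meir, R. and Zhang, T. (2003). Generalization error bounds for Bayesian mixture algorithms. \emph{Journal of Machine Learning Research}, 4:839--860.

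\bibitem[Newey and McFadden(1994)]{NM}
Newey, W. and McFadden, D. (1994). Large sample estimation and hypothesis testing. In \emph{Handbook of Econometrics}, volume 4, pages 2111--2245. Elsevier.

\bibitem[Patton et~al.(2017)]{PZC}
Patton, A.~J., Ziegel, J.~F., and Chen, R. (2017). Dynamic semiparametric models for expected shortfall (and value-at-risk). arXiv:1707.05108.

\bibitem[Pollard(1985)]{Pollard}
Pollard, D. (1985). New ways to prove central limit theorems. \emph{Econometric Theory}, 1(3):295--313.

\bibitem[van der Vaart(1998)]{vdV}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Zwingmann and Holzmann(2016)]{ZH}
Zwingmann, T. and Holzmann, H. (2016). Asymptotics for the expected shortfall. arXiv:1611.07222.

\end{thebibliography}

\end{document}
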